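\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\title[Stable arcs, zero entropy and discrete spectrum]{Stable arcs, zero entropy and discrete spectrum on quasi-graphs and dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Li, Oprocha and Zhang that zero topological entropy of a quasi-graph map forces all its invariant measures to have discrete spectrum. The proof starts from the definition of a quasi-graph and rests on Poincar\'e recurrence and a horseshoe made of five arcs. It needs no structure theory of interval maps or graph maps.

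The same argument applies to dendrites with countably many endpoints, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \textit{dynamical system} $(X,f)$ consists of a compact metric space $(X,d)$ and a continuous map $f\colon X\to X$. We write $\htop(f)$ for its topological entropy.

In general, zero entropy says little about the spectrum of invariant measures. In dimension one it can say a great deal. With Sarnak's M\"obius disjointness conjecture in view (see \cite{HWY}), Li, Oprocha and Zhang raised the following problem \cite[Question~1.1]{LOZ}.

\begin{que}\label{q:main}
On which one-dimensional continua does $\htop(f)=0$ imply discrete spectrum for all invariant measures of $f$?
\end{que}

The measures here need not be ergodic, and the problem does not reduce to ergodic components, as the torus map $(x,y)\mapsto(x,x+y)$ shows. The main result of \cite{LOZ} concerns the quasi-graphs of Mai and Shi \cite{MS}, a class which contains all topological graphs and the Warsaw circle.

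\begin{thm}[{\cite[Theorem~1.2]{LOZ}}]\label{thm:main}
If $f$ is a continuous self-map of a quasi-graph and $\htop(f)=0$, then all invariant measures of $f$ have discrete spectrum.
\end{thm}

The only earlier proof known to us is the original one. It first treats graphs, using Blokh's description of solenoidal $\omega$-limit sets \cite{Blokh}, a factor without Li--Yorke pairs, the theorem that a graph map without such pairs has zero topological sequence entropy \cite{LOYZ}, and Kushnirenko's criterion \cite{K}. It then passes to quasi-graphs through the structure theory of \cite{MS} and an induction on the order of oscillatory quasi-arcs.

Our proof uses none of these results. Let $\mu$ be an invariant measure; periodic points are easily discarded. We measure the size of an arc $J$ and of its images by $\mu$ instead of by diameter. The advantage is that $\mu(f^n(J))$ is \emph{nondecreasing} in $n$. An arc which becomes large is therefore still large when Poincar\'e recurrence brings it back, and five such arcs along one orbit form a horseshoe. So in zero entropy almost every point lies in an arc whose images all have small measure. Finitely many of these arcs then approximate all the preimages $f^{-n}(A)$ of a given unbranched arc $A$, and this yields discrete spectrum. Beyond Poincar\'e recurrence, the only ergodic theory we quote is the classical description of discrete spectrum by almost periodic functions.

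Several ingredients are old. Horseshoes are the standard source of entropy in dimension one \cite{LM,Ruette}, and producing them from a few points of a recurrent orbit on an arc is a familiar device; see for instance \cite[Section~3]{FHKOR}. Our key step, Proposition~\ref{prop:stable}, is a measure-theoretic relative of Blokh's theorem that sensitive interval maps have positive entropy (see \cite{Ruette}). The use of an invariant measure as a length is classical for circle homeomorphisms. Discrete spectrum is derived from measure-theoretic forms of equicontinuity in \cite{HLY,HLTXY}, and our final step follows that pattern.

The method also applies to dendrites. If the endpoint set is closed and has finitely many accumulation points, measures carried by a single orbit closure were handled in \cite[Theorem~1.3]{LOZ}. Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha and Roth \cite{FHKOR} handled all invariant measures when the endpoint set has countable closure; their proof uses Theorem~\ref{thm:main} for trees. They left open the case of a countable endpoint set with uncountable closure. The next theorem includes this case and answers \cite[Question~1.4]{LOZ}.

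\begin{thm}\label{thm:dendrite}
If $f$ is a continuous self-map of a dendrite with at most countably many endpoints and $\htop(f)=0$, then all invariant measures of $f$ have discrete spectrum.
\end{thm}

On every dendrite with uncountably many endpoints, some map of zero entropy has an invariant measure without discrete spectrum (see \cite[Theorem~1.5]{LOZ} and the discussion after it). Thus Theorem~\ref{thm:dendrite} completes the answer to Question~\ref{q:main} for dendrites.

Section~\ref{sec:general} contains the dynamical part of the argument, which is valid in any compact metric space. Theorem~\ref{thm:main} is proved in Section~\ref{sec:qg}. Section~\ref{sec:dendrite} is needed only for Theorem~\ref{thm:dendrite}.

\section{Arcs in systems with zero topological entropy}\label{sec:general}

In this section $(X,f)$ is an arbitrary dynamical system. After recalling the notion of discrete spectrum, we show how zero entropy produces arcs whose images stay small.

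An \textit{arc} is a homeomorphic copy of $[0,1]$. We write $A=[a,b]$ for an arc with endpoints $a,b$ and use order and interval notation inside $A$, with $[y,y]=\{y\}$. A continuous image of an arc in a metric space is compact and arcwise connected \cite[Chapter~VIII]{Nadler}.

\subsection{Discrete spectrum and aperiodic measures}
Measures are finite and Borel, and we do not normalize them. An invariant measure $\mu$ has \textit{discrete spectrum} if the eigenfunctions of the isometry $U\varphi=\varphi\circ f$ span a dense subspace of $L^2(\mu)$. A function $\varphi\in L^2(\mu)$ is \textit{almost periodic} if $\{U^n\varphi: n\ge0\}$ is totally bounded. We use the following classical fact; see \cite[Chapter~16]{EFHN}.

\begin{thm}\label{thm:ap}
The closed linear span of the eigenfunctions of $U$ is exactly the set of almost periodic functions.
\end{thm}

Invertibility of $f$ is not required here. Indeed, an isometry of a compact metric space into itself is onto, so $U$ is unitary on the closed subspace of almost periodic functions.

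Let $\Per(f)$ be the set of periodic points, and call an invariant measure $\mu$ \textit{aperiodic} if $\mu(\Per(f))=0$. In that case $\bigcup_{n\ge0} f^{-n}(\Per(f))$ is null, so almost every orbit is infinite. Also $\mu$ has no atoms, since an atom is periodic by Poincar\'e recurrence.

\begin{lem}\label{lem:aperiodic}
Let $\mu$ be invariant and let $\mu'$ be its restriction to $X\setminus\Per(f)$. Then $\mu'$ is invariant and aperiodic, and if $\mu'$ has discrete spectrum, so does $\mu$.
\end{lem}
\begin{proof}
Each of the sets $F_n=\{x: f^n(x)=x\}$, $n\ge1$, and $\Per(f)=\bigcup_n F_n$ is contained in its own preimage, hence equal to it up to a null set. So $\mu'$ is invariant and $U$ preserves the splitting $L^2(\mu)=L^2(\mu|_{\Per(f)})\oplus L^2(\mu')$. A function vanishing outside $F_n$ is fixed by $U^n$ and is therefore almost periodic. Such functions span a dense subspace of the first summand.
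\end{proof}

\subsection{Horseshoes and stable arcs}
We need the following form of the standard horseshoe estimate.

\begin{lem}\label{lem:horseshoe}
Let $J_1,\dots,J_s\subset X$ be pairwise disjoint nonempty compact sets. Suppose that for each $i$ there is $n_i\ge1$ such that $f^{n_i}(J_i)$ contains two of these sets. Then $\htop(f)>0$.
\end{lem}
\begin{proof}
Let $M=\max_i n_i$ and let $\delta>0$ be the least distance between two of the sets. We claim that each $J_i$ contains $2^m$ points, any two of which have orbits at least $\delta$ apart at some time $t\le mM$. For $m=0$ this is trivial. If it holds for $m$, take such points in each of two sets contained in $f^{n_i}(J_i)$, and choose one $f^{n_i}$-preimage in $J_i$ for each of these $2^{m+1}$ points. Two of the preimages are separated at time $n_i$ if they come from different sets, and by time $n_i+mM$ otherwise. This proves the claim, and so $\htop(f)\ge(\log2)/M$.
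\end{proof}

Given an invariant measure $\mu$ and $\eps>0$, we call an arc $J$ \textit{$\eps$-stable} if
\[
\mu(f^n(J))\le\eps\quad\text{for all }n\ge0.
\]
Every compact set $K$ satisfies $\mu(f(K))=\mu(f^{-1}(f(K)))\ge\mu(K)$. Consequently,
\begin{equation}\label{eq:monotone}
\text{if $J$ is not $\eps$-stable, then $\mu(f^n(J))>\eps$ for all large $n$.}
\end{equation}
The next proposition is the only place where zero entropy is used.

\begin{prop}\label{prop:stable}
Let $\htop(f)=0$, let $\mu$ be an aperiodic invariant measure and let $\eps>0$. Let $A=[a,b]$ be an arc with the following property:
\begin{itemize}
\item[$(*)$] if $C\subset X$ is compact and arcwise connected, $\mu(C)>\eps$ and $y\in C\cap A$, then $C$ contains $[a,y]$ or $[y,b]$.
\end{itemize}
Then countably many $\eps$-stable arcs cover $A$ up to a null set.
\end{prop}
\begin{proof}
Identify $A$ with $[0,1]$ and let $\mathcal J$ be the countable family of its subarcs with rational endpoints. Let $S$ be the Borel set of points of $A$ which lie in no $\eps$-stable member of $\mathcal J$. Suppose that $\mu(S)>0$.

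By Poincar\'e recurrence, almost every orbit visits each of the sets $S\cap J$, $J\in\mathcal J$, either never or infinitely often. Choose $x\in S$ whose orbit is infinite and has this property. Since $A\in\mathcal J$, the orbit visits $S$ infinitely often, so it contains five points
\[
x_1<x_2<x_3<x_4<x_5
\]
of $S$. Choose pairwise disjoint arcs $J_1,\dots,J_5\in\mathcal J$ with $x_i\in J_i$. None of them is $\eps$-stable, by the definition of $S$.

Fix $i$. The orbit of $x$ visits $S\cap J_3$ at $x_3$, hence infinitely often, and the orbit of $x_i$ is a tail of the orbit of $x$. By \eqref{eq:monotone} there is therefore $n_i\ge1$ with
\[
y:=f^{n_i}(x_i)\in J_3\qquad\text{and}\qquad\mu(f^{n_i}(J_i))>\eps.
\]
By $(*)$, the set $f^{n_i}(J_i)$ contains $[a,y]\supset J_1\cup J_2$ or $[y,b]\supset J_4\cup J_5$. As this holds for every $i$, Lemma~\ref{lem:horseshoe} gives $\htop(f)>0$, a contradiction.
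\end{proof}

\section{Discrete spectrum on quasi-graphs}\label{sec:qg}

In this section we cover a quasi-graph by arcs to which Proposition~\ref{prop:stable} applies, and deduce Theorem~\ref{thm:main}.

\subsection{Preliminaries on quasi-graphs}
Following \cite{MS}, a nondegenerate arcwise connected compact metric space $X$ is a \textit{quasi-graph} if, for some integer $N$ and all arcwise connected $Y\subset X$, the set $\overline Y\setminus Y$ has at most $N$ arc components.

Call an arc $A=[a,b]$ in $X$ \textit{unbranched} if no arc can be attached to it at a point of $(a,b)$; that is, there is no arc $B\subset X$ with an endpoint $w\in(a,b)$ such that $B\cap A=\{w\}$. Subarcs of an unbranched arc are unbranched, because $B$ can always be shortened. We do not require $(a,b)$ to be open in $X$. For example, the limit segment of the Warsaw circle is unbranched.

\begin{lem}\label{lem:exit}
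Let $A=[a,b]$ be unbranched and let $C\subset X$ be arcwise connected with $C\not\subset A$. If $y\in C\cap A$, then $C$ contains $[a,y]$ or $[y,b]$.
\end{lem}
\begin{proof}
Let $\gamma\colon[0,1]\to C$ parametrize an arc with $\gamma(0)=y$ and $\gamma(1)\notin A$. Let $s$ be the first time at which $\gamma$ hits $\{a,b\}$, with $s=1$ if there is none. Suppose that $\gamma(t)\notin A$ for some $t\le s$, and let $u$ be the last time before $t$ with $\gamma(u)\in A$. Then the arc $\gamma([u,t])$ is attached to $A$ at $\gamma(u)\in(a,b)$, which is impossible. So $\gamma([0,s])\subset A$. In particular $s<1$, and $\gamma([0,s])$ joins $y$ to $a$ or to $b$ inside $A$.
\end{proof}

The next lemma is a weak form of the structure theorem of Mai and Shi \cite[Theorem~2.24]{MS}. We prove it directly. By a \textit{tree} we mean a finite connected topological graph without simple closed curves; its \textit{edges} are the arcs into which its branching points cut it.

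\begin{lem}\label{lem:cover}
Every quasi-graph $X$ is a countable union of unbranched arcs.
\end{lem}
\begin{proof}
A tree in $X$ has at most $N$ endpoints: take for $Y$ the tree with its endpoints removed. Call a tree in $X$ \textit{full} if it has the largest possible number of endpoints. The edges of a full tree are unbranched, since attaching a short arc inside an edge would give a tree with one more endpoint.

Fix a full tree $T$. Every point outside $T$ is joined to $T$ by an arc meeting $T$ only at its last point, and by fullness that point is an endpoint of $T$. So fix an endpoint $e$ of $T$, and let $\mathcal A$ be the family of arcs which end at $e$ and meet $T$ only there. It suffices to show that these arcs are unbranched and that countably many of them cover $R=\bigcup\mathcal A$.

Let $E$ be the edge of $T$ ending at $e$, and let $\alpha\in\mathcal A$. Then $E\cup\alpha$ is an edge of the full tree $T\cup\alpha$, so $E\cup\alpha$ and $\alpha$ are unbranched. If $\beta\in\mathcal A$ and $\beta\not\subset\alpha$, then Lemma~\ref{lem:exit}, applied to $E\cup\alpha$ with $y=e$, shows that $\beta$ contains $E$ or $\alpha$. Since $\beta\cap T=\{e\}$, it contains $\alpha$. Thus $\mathcal A$ is totally ordered by inclusion. Choose countably many $\alpha_i\in\mathcal A$ whose union is dense in $R$. Either every member of $\mathcal A$ lies in some $\alpha_i$, so that $R=\bigcup_i\alpha_i$, or some member contains all the $\alpha_i$ and, being closed, equals $R$.
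\end{proof}

\subsection{Invariant measures of quasi-graph maps}
It remains to approximate preimages of arcs by unions of stable arcs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be an invariant measure on the quasi-graph $X$. By Lemma~\ref{lem:aperiodic} we may assume that $\mu$ is aperiodic. A function in $L^2(\mu)$ which is orthogonal to the indicators of all subarcs of an arc vanishes almost everywhere on that arc. So, by Lemma~\ref{lem:cover}, the indicators of unbranched arcs span a dense subspace of $L^2(\mu)$. By Theorem~\ref{thm:ap} it suffices to fix an unbranched arc $A=[a,b]$ and show that $\one_A$ is almost periodic.

Let $\eps>0$. As $\mu$ has no atoms, we can subdivide the arcs of Lemma~\ref{lem:cover} and cover $X$ by countably many unbranched arcs of measure at most $\eps$. A set of measure greater than $\eps$ is contained in none of them, so each of them satisfies $(*)$ by Lemma~\ref{lem:exit}. Hence Proposition~\ref{prop:stable} gives finitely many $\eps$-stable arcs $J_1,\dots,J_k$ such that
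\[
Z=X\setminus(J_1\cup\dots\cup J_k)\quad\text{satisfies}\quad\mu(Z)\le\eps.
\]
Put
\[
W=\{y\in A:\mu([a,y])\le\eps\}\cup\{y\in A:\mu([y,b])\le\eps\}.
\]
This is a union of two intervals of measure at most $\eps$, so $\mu(W)\le2\eps$.

For $n\ge0$ let $E_n$ be the union of those $J_i$ for which $f^n(J_i)\subset A$. Then $E_n\subset f^{-n}(A)$. Suppose that $x\in f^{-n}(A)\setminus E_n$ lies in some $J_i$. The set $f^n(J_i)$ contains $y=f^n(x)\in A$ and is not contained in $A$, so by Lemma~\ref{lem:exit} it contains $[a,y]$ or $[y,b]$. Since $J_i$ is $\eps$-stable, $y\in W$. We have shown that $f^{-n}(A)\setminus E_n\subset Z\cup f^{-n}(W)$, and therefore
\[
\|U^n\one_A-\one_{E_n}\|_2^2\le\mu(Z)+\mu(W)\le3\eps\qquad\text{for all }n\ge0.
\]
There are at most $2^k$ different sets $E_n$. Since $\eps$ was arbitrary, $\{U^n\one_A:n\ge0\}$ is totally bounded.
\end{proof}

\section{Discrete spectrum on dendrites}\label{sec:dendrite}

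A \textit{dendrite} is a locally connected continuum without simple closed curves. It may have no unbranched arcs at all, but Proposition~\ref{prop:stable} still applies. We use the following standard properties of a nondegenerate dendrite $X$; see \cite[Chapter~X]{Nadler}.
\begin{itemize}
\item[(D1)] Distinct points $x,y$ are joined by a unique arc $[x,y]$.
\item[(D2)] For each arc $A$ there is a continuous retraction $r\colon X\to A$, the first point map, such that $r(z)\in[y,z]$ for all $y\in A$ and $z\in X$.
\item[(D3)] The set $\End(X)$ of endpoints consists of those $y$ for which $X\setminus\{y\}$ is connected.
\item[(D4)] The open sets with finite boundary form a base of the topology.
\end{itemize}
Fix a countable dense set $Q\subset X$. The components of $X\setminus\{y\}$ are open, so each of them meets $Q$. Hence $X\setminus\End(X)$ is the union of the open arcs $(p,q)$ with $p,q\in Q$. In particular it is a Borel set, and since $[p,q]\subset[c,p]\cup[c,q]$,
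\begin{equation}\label{eq:skeleton}
X\setminus\End(X)\subset X_c:=\bigcup_{q\in Q}[c,q]\qquad\text{for every }c\in X.
\end{equation}

Atoms of an invariant measure are periodic, so Theorem~\ref{thm:dendrite} is a special case of the following result.

\begin{thm}\label{thm:dendrite2}
Let $f$ be a continuous self-map of a dendrite $X$ with $\htop(f)=0$. Every invariant measure $\mu$ with $\mu(\End(X)\setminus\Per(f))=0$ has discrete spectrum.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:aperiodic} we may assume that $\mu$ is aperiodic, and then $\mu(\End(X))=0$.

Let $\eps>0$, let $A$ be an arc and let $r$ be as in (D2). Only countably many $y\in A$ have $\mu(r^{-1}(y))>0$, and they form a null set because $\mu$ has no atoms. Every other point of $A$ has a neighborhood in $A$ which is a subarc $I=[a,b]$ with $\mu(r^{-1}(I))\le\eps$. So countably many such subarcs cover $A$ up to a null set.

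Each such $I$ satisfies $(*)$. Indeed, let $C$ be compact and arcwise connected with $\mu(C)>\eps$, and let $y\in C\cap I$. There is $z\in C$ with $r(z)\notin I$. Then $C\supset[y,z]\supset[y,r(z)]$, and the last arc contains $[a,y]$ or $[y,b]$. By Proposition~\ref{prop:stable} and \eqref{eq:skeleton}, there are therefore $\eps$-stable arcs $J_1,\dots,J_k$ which cover $X$ except for a set of measure at most $\eps$.

Now let $V$ be an open set with finite boundary $\partial V$. For $c\in\partial V$ put
\[
W_c(\eps)=\{y\in X_c:\mu([c,y])\le\eps\}.
\]
This set meets each $[c,q]$, $q\in Q$, in an interval of measure at most $\eps$. Hence it is Borel, and as $\eps\downarrow0$ it decreases to a subset of $X_c$ which meets each $[c,q]$ in a null set. Thus $\mu(W_c(\eps))\to0$.

Let $E_n\subset f^{-n}(V)$ be the union of those $J_i$ for which $f^n(J_i)\subset V$. Suppose that $x\in f^{-n}(V)\setminus E_n$ lies in some $J_i$, and put $y=f^n(x)$. The arcwise connected set $f^n(J_i)$ meets both $V$ and its complement, so it contains some $c\in\partial V$, and hence it contains $[c,y]$. By stability and \eqref{eq:skeleton}, $y\in W_c(\eps)\cup\End(X)$. It follows that
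\[
\|U^n\one_V-\one_{E_n}\|_2^2\le\eps+\sum_{c\in\partial V}\mu(W_c(\eps))\qquad\text{for all }n\ge0.
\]
The right-hand side tends to $0$ with $\eps$, and for each $\eps$ there are only finitely many sets $E_n$. So $\one_V$ is almost periodic.

By (D4), every open set is the union of an increasing sequence of open sets with finite boundary. The functions $\one_V$ therefore span a dense subspace of $L^2(\mu)$, and Theorem~\ref{thm:ap} completes the proof.
\end{proof}

\end{document}
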